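\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\ge}{\geqslant}
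\renewcommand{\le}{\leqslant}

\title{Where Probably Intersecting Families\\ Stop Being Nested}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subsets of an $n$-element set is \emph{most probably
intersecting} if, among families of its size, it gives a $p$-random
subfamily the best chance of being intersecting. Katona, Katona and
Katona found such families up to a certain size $N_0$, and conjectured
that there is a nested sequence of them running through all sizes.
Russell and Walters disproved this for $n\ge 21$, using two families
that differ only in their $2$-sets.

We show that, for every $p$, the conjecture is true precisely when
$n\le 4$. We also show that it fails within the layer of $r$-sets for
every $2\le r\le n/2-3\log_2 n$, and that for large $n$ it has already
failed by size $N_0+(1/8+o(1))n^2$. Finally, we show that the optimal
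family can depend on $p$, which answers a question of Russell.
\end{abstract}

A family $\cA\subset\cP([n])$ is called \emph{intersecting} if any two
of its members have a common point. Such a family has at most $2^{n-1}$
members. Katona, Katona and Katona~\cite{kkk} proposed the following way
to compare larger families. Fix $0<p<1$, and form $\cA(p)$ by keeping
each member of $\cA$ independently with probability $p$. Call $\cA$
\emph{most probably intersecting} if no family of the same size makes
this random subfamily more likely to be intersecting. If $I_s(\cA)$ is
the number of intersecting subfamilies of $\cA$ of size $s$, then
\begin{equation}\label{e:prob}
\PP(\cA(p)\text{ is intersecting})
=\sum_{s=0}^{2^{n-1}}I_s(\cA)\,p^s(1-p)^{|\cA|-s}.
\end{equation}

Katona, Katona and Katona found a nested sequence of most probably
intersecting families for the sizes up to
\[
N_0=2^{n-1}+\binom{n-1}{\lfloor n/2\rfloor-1},
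\]
and conjectured that there is one for all sizes up to $2^n$.
Russell~\cite{russell} proved that for each size some most probably
intersecting family has the form $[n]^{(\ge r+1)}\cup\cB$ with
$\cB\subset[n]^{(r)}$. Russell and Walters~\cite{rw} then disproved the
conjecture for $n\ge21$ and every $p$, by finding the optimal families
of two sizes with $r=2$. Das and Sudakov~\cite{ds} later studied the
analogous problem for uniform families.

The counterexample of~\cite{rw} leaves open the values $n\le 20$. It
also lies within $O(n^2)$ sets of the whole of $\cP([n])$, so it allows
the possibility that the conjecture holds for all but the last few
sizes. Our main theorem addresses both points. Put
\[
\cR_1=\{A\in[n]^{(r)}:[r-1]\subset A\},\qquad
\cR_2=\{A\in[n-1]^{(r)}:[r-2]\subset A\}.
\]
These families have sizes $n-r+1$ and $\binom{n-r+1}2$.

\begin{theorem}\label{t:main}
Suppose either that $r=2$ and $n\ge5$, or that
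$3\le r\le n/2-3\log_2n$. Let $2\le s\le2^{n-1}$. Then each of the
families
\[
[n]^{(\ge r)}\setminus\cR_1\qquad\text{and}\qquad
[n]^{(\ge r)}\setminus\cR_2
\]
maximises $I_s$ among all families of its size in $\cP([n])$. If $r=2$
or $s\ge3$, it is the only family to do so, up to permutations of $[n]$.
\end{theorem}

The main theorem of~\cite{rw} is the case $r=2$, $n\ge21$.
By~\eqref{e:prob}, our two families are the unique most probably
intersecting families of their sizes for every $p$. The members of
$\cR_1$ cover $[n]$ and those of the larger family $\cR_2$ do not, so no
permutation makes the two nested. Thus the conjecture fails within each
of these layers. The bound $n\ge5$ is best possible.

\begin{corollary}\label{c:iff}
Let $0<p<1$. There is a nested sequence of most probably intersecting
families in $\cP([n])$ of sizes $2^{n-1},\dots,2^n$ if and only if
$n\le4$.
\end{corollary}

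By a different method we can also handle the first layer below the
middle. The result is that the range found by Katona, Katona and Katona
can be extended by at most $O(n^2)$ sets.

\begin{theorem}\label{t:first}
There is an absolute constant $n_0$ such that, for $n\ge n_0$ and
$0<p<1$, there is no nested sequence of most probably intersecting
families in $\cP([n])$ of sizes
$N_0,N_0+1,\dots,N_0+\binom{\lfloor n/2\rfloor+2}2$.
\end{theorem}

The families in Theorem~\ref{t:main} maximise every $I_s$ at once.
Russell~\cite{russell} asked whether there is such a family of every
size. The question is repeated in~\cite{rw}, where it is also asked
whether the most probably intersecting family is unique for the sizes
considered there, which include all sizes from $N_0$ onwards. Both
answers are negative.

\begin{theorem}\label{t:depend}
Suppose that $n\ge7$ is odd, or that $n$ is even and sufficiently large.
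Then there is a size $N>N_0$ such that no family of size $N$ is most
probably intersecting for every $p$. In particular, no family of size
$N$ maximises $I_s$ for every $s$. Moreover, for some $p$ there are two
non-isomorphic most probably intersecting families of size $N$.
\end{theorem}

The proof of Theorem~\ref{t:main} starts from the following special case
of~\cite[Theorem~2]{rw}.

\begin{theorem}[Russell and Walters]\label{t:rw}
Let $n\ge4$, $N\ge N_0$ and $2\le s\le2^{n-1}$. Every family of size $N$
in $\cP([n])$ that maximises $I_s$ has the form
$[n]^{(\ge r+1)}\cup\cB$ for some $r$ and some $\cB\subset[n]^{(r)}$.
\end{theorem}

This reduces the problem to a choice within one layer. For $r=2$ we make
that choice by exact counting.

\begin{theorem}\label{t:layer2}
Let $r=2$, $n\ge5$, $2\le s\le2^{n-1}$ and $j\in\{1,2\}$. If
$\cR\subset[n]^{(2)}$ has the same size as $\cR_j$ but is not isomorphic
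to it, then
$I_s([n]^{(\ge2)}\setminus\cR)<I_s([n]^{(\ge2)}\setminus\cR_j)$.
\end{theorem}

For $r\ge3$ there are two steps. Call two $r$-sets \emph{adjacent} if
they have exactly $r-1$ common points, and write $e(\cR)$ for the number
of adjacent pairs in $\cR$.

\begin{theorem}\label{t:pairs}
Let $3\le r\le n/2-3\log_2n$ and $2\le s\le2^{n-1}$. Let
$\cR,\cR^*\subset[n]^{(r)}$ both have size $m\le n^2/2$. Suppose that
$e(\cR)<e(\cR^*)$, and that any two members of $\cR^*$ have at least
$r-2$ common points. Then
\[
I_s([n]^{(\ge r)}\setminus\cR)\le I_s([n]^{(\ge r)}\setminus\cR^*),
\]
and the inequality is strict if $s\ge3$.
\end{theorem}

\begin{theorem}\label{t:kw}
Let $r\ge2$ and $n\ge2r+2$. Up to isomorphism, each of $\cR_1$ and
$\cR_2$ is the unique family of its size in $[n]^{(r)}$ with the most
adjacent pairs.
\end{theorem}

Maximising $e(\cR)$ for given $|\cR|$ is the Kleitman--West problem.
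Ahlswede and Katona~\cite{ak} solved it for $r=2$. For $n$ large in
terms of $r$ there are exact results of Das, Gan and Sudakov~\cite{dgs}
and an asymptotic solution by Zeng~\cite{zeng}. We need only two sizes,
but must allow $r$ to be close to $n/2$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Both sizes are at least $N_0$. (For $n=5$ they are $22$ and $20=N_0$,
and in all other cases $r+1\le\lfloor n/2\rfloor$.) By
Theorem~\ref{t:rw}, any maximiser of $I_s$ is
$[n]^{(\ge r)}\setminus\cR$ with $\cR\subset[n]^{(r)}$ of size $|\cR_1|$
or $|\cR_2|$ respectively. If $r=2$, apply Theorem~\ref{t:layer2}. If
$r\ge3$, apply Theorem~\ref{t:kw} and then Theorem~\ref{t:pairs}, with
$\cR^*=\cR_1$ or $\cR_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:iff}]
We have seen that there is no such sequence for $n\ge5$, and the case
$n=1$ is trivial. For $2\le n\le4$, list the sets in decreasing order of
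size, putting first within each layer those that contain $1$. The
initial segments of sizes $2^{n-1},\dots,N_0$ are the optimal families
of~\cite{kkk}. The longer ones have the form $[n]^{(\ge r+1)}\cup\cB$
with $r\le1$. All families of that form and of a given size are
isomorphic, so these segments are optimal by Russell's theorem.
\end{proof}

\subsection*{Layout of Paper}
Section~\ref{s:prelim} fixes notation and describes an operation on
intersecting families that we use several times.
Sections~\ref{s:layer2}, \ref{s:pairs} and~\ref{s:kw} contain the proofs
of Theorems~\ref{t:layer2}, \ref{t:pairs} and~\ref{t:kw}. In
Sections~\ref{s:first} and~\ref{s:depend} we move to the first layer
below the middle and prove Theorems~\ref{t:first} and~\ref{t:depend}.
The last section describes what remains open.

\section{Notation and Preliminaries}\label{s:prelim}

We write $[m,n]=\{m,\dots,n\}$ and $[n]=[1,n]$. For a set $X$, the
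families $X^{(r)}$ and $X^{(\ge r)}$ consist of its subsets of size $r$
and of size at least $r$. We write $X+x$ and $X-x$ for the results of
adding and removing one element, and $X^c$ for $[n]\setminus X$. The
number of disjoint pairs in a family $\cA$ is $q(\cA)$. A graph is
identified with its set of edges.

By a \emph{sunflower} we always mean a family of $r$-sets containing a
fixed $(r-1)$-set, its \emph{kernel}. Recall that a family of pairwise
adjacent $r$-sets is either a sunflower or consists of subsets of one
$(r+1)$-set. In particular, an intersecting graph is a star or a
triangle.

We use three standard facts, for which see~\cite{bollobas}. First, every
intersecting family in $\cP([n])$ lies in one of size $2^{n-1}$. Second,
by the Erd\H{o}s--Ko--Rado theorem, if $n>2r$ then an intersecting
family of $\binom{n-1}{r-1}$ sets in $[n]^{(r)}$ consists of all
$r$-sets through some point. Third, by the Kruskal--Katona theorem,
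among graphs with $v$ vertices and $k\le v-1$ edges the star has the
most independent sets of each size. Equivalently, it has the most vertex
covers of each size.

A \emph{lift} is a map $\sigma\colon\cL\to\cP([n])$ of one of the
following two kinds.
\begin{itemize}
\item The \emph{$ij$-lift}, for distinct $i,j\in[n]$, has
$\cL=\{X:j\in X,\ i\notin X\}$ and $\sigma X=X-j+i$.
\item The \emph{$(U,f)$-lift}, for a non-empty set $U\subset[n]$ and an
involution $f$ of $U^c$ (fixed points are allowed), has $\cL=\cP(U^c)$
and $\sigma X=f(X)\cup U$.
\end{itemize}
A lift is injective and never decreases the size of a set. The following
properties are immediate for both kinds.
\begin{itemize}
\item[(L1)] The family $\sigma\cL$ is intersecting and has no member in
$\cL$.
\item[(L2)] For $X,Y\in\cL$ we have $\sigma X\cap Y=\emptyset$ if and
only if $X\cap\sigma Y=\emptyset$. When this holds we say that $X$ and
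$Y$ are \emph{linked}.
\item[(L3)] If $X\in\cL$ meets a set $Y\notin\cL$, then $\sigma X$ also
meets $Y$.
\end{itemize}

Let $\cE$ be intersecting, and let $\cT\subset\cE\cap\cL$ satisfy
$\sigma\cT\cap\cE=\emptyset$. Let $\cZ$ consist of $\cT$ and all sets
that can be reached from $\cT$ by a chain of links within $\cE\cap\cL$.
We say that
\[
\cE'=(\cE\setminus\cZ)\cup\sigma\cZ
\]
is obtained from $\cE$ by \emph{lifting} $\cT$. This is a variant of the
injections that Russell~\cite{russell} constructed for his compressions,
in which $U$ is a single point. Moving whole components in this way also
resembles the swapping argument of Zhao~\cite{zhao}.

\begin{lemma}\label{l:lift}
We have $\sigma\cZ\cap\cE=\emptyset$. The family $\cE'$ is intersecting
and has the same size as $\cE$. Moreover, $\cE$ is determined by $\cE'$,
$\sigma$ and $\cT$.
\end{lemma}
\begin{proof}
A set $X\in\cZ\setminus\cT$ is linked to some member of $\cE$, which is
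then disjoint from $\sigma X$. Hence $\sigma\cZ\cap\cE=\emptyset$ and
$|\cE'|=|\cE|$.

By (L1), to see that $\cE'$ is intersecting we need only check that
$\sigma X$ meets $Y$ when $X\in\cZ$ and $Y\in\cE\setminus\cZ$. If
$Y\notin\cL$ this is (L3). If $Y\in\cL$ it holds because $Y$ is not
linked to $X$.

Finally, if $Y\in\cL\setminus\cZ$ and $\sigma Y\in\cE'$, then
$\sigma Y\in\cE$, so $Y$ is linked to no member of $\cZ$. Thus $\cZ$
consists of $\cT$ and the sets that can be reached from $\cT$ by links
within $\{Y\in\cL:\sigma Y\in\cE'\}$. This determines $\cZ$, and
hence~$\cE$.
\end{proof}

\section{Proof of Theorem~\ref{t:layer2}}\label{s:layer2}

Let $\fI$ be the collection of intersecting subfamilies of
$[n]^{(\ge2)}$ of size $s$. As in~\cite{rw}, we classify these according
to their $2$-sets. To reach $n=5$ we need exact formulae for the sizes
of the classes.

Put $b_j=\binom{2^{n-1}-j}{s-j}$ for $j\le s$ and $b_j=0$ for $j>s$.
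This counts the subfamilies of size $s$ of a family of size $2^{n-1}$
that contain $j$ given members, so $b_2>0$ and $b_2\ge b_3\ge\cdots$.
The sets meeting all three edges of a triangle form an intersecting
family of size $2^{n-1}$ in $[n]^{(\ge2)}$. Hence exactly $b_3$ families
in $\fI$ contain a given triangle.

For $2\le k\le n-1$, let $x_k$ be the number of $\cE\in\fI$ in which the
$2$-sets containing $1$ are exactly $\{1,2\},\dots,\{1,k+1\}$. Write
$\fK(M)$ for the collection of antichains in $M^{(\ge2)}$, including the
empty antichain.

\begin{lemma}\label{l:formula}
If $|M|=n-1-k$ then $x_k=\sum_{\cK\in\fK(M)}b_{k+|\cK|}$.
\end{lemma}
\begin{proof}
Let $P=[2,k+1]$ and $M=[k+2,n]$. If $\cE$ is counted by $x_k$, then each
of its members is
\begin{itemize}
\item[(a)] a set containing $1$ and meeting $P$,
\item[(b)] a set $\{1\}\cup E$ with $E\in M^{(\ge2)}$, or
\item[(c)] a set $P\cup F$ with $F\subset M$.
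\end{itemize}
Associate with $\cE$ the antichain of minimal sets $E$ occurring in (b).

Given $\cK\in\fK(M)$, let $\cM$ consist of all sets of type (a), those
of type (b) in which $E$ contains a member of $\cK$, and those of type
(c) in which $F$ meets every member of $\cK$. This family is
intersecting. There are $2^{n-1}-2^{|M|}$ sets of type (a), and for each
$E\subset M$ exactly one of $\{1\}\cup E$ and $P\cup(M\setminus E)$ lies
in $\cM$. So $|\cM|=2^{n-1}$. The families associated with $\cK$ are
precisely the subfamilies of $\cM$ of size $s$ that contain the $k$
given $2$-sets and the sets $\{1\}\cup K$ with $K\in\cK$.
\end{proof}

In particular $x_3\ge b_3$ and, since $n-3\ge2$, also $x_2\ge b_2+b_3$.

\begin{lemma}\label{l:x2}
We have
\[
x_2\ge b_2+2(x_3-b_3)+\sum_{k=4}^{n-1}\binom{n-3}{k-2}x_k.
\]
\end{lemma}
\begin{proof}
Let $M=[n-3]$ and give $\cK\in\fK(M)$ the weight $b_{2+|\cK|}$, so that
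the total weight is $x_2$. We divide the antichains according to how
many members of smallest size they have. The empty antichain has weight
$b_2$.

Given $Z\in M^{(\ge2)}$ and $\cK\in\fK(M\setminus Z)$, form the
antichain
\[
\{Z\}\cup\{K\cup(Z-\min Z):K\in\cK\}.
\]
Its unique member of smallest size is $Z$, so it determines $Z$ and
$\cK$. Its weight is $b_{3+|\cK|}\ge b_{2+|Z|+|\cK|}$. By
Lemma~\ref{l:formula} with $k=|Z|+2$, these antichains have total weight
at least $\sum_{k\ge4}\binom{n-3}{k-2}x_k$.

Now fix $y\in M$. Given a non-empty $\cK\in\fK(M-y)$, choose a member
$K$ of smallest size and adjoin $K-x+y$ for some $x\in K$. There are at
least two choices of $x$. Each gives an antichain of weight
$b_{3+|\cK|}$ with at least two members of smallest size, and we recover
$\cK$ by deleting the member containing $y$. These antichains have total
weight at least $2(x_3-b_3)$.
\end{proof}

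\begin{proof}[Proof of Theorem~\ref{t:layer2}]
Put $m=n-1\ge4$.

\medskip\noindent\textbf{Case 1:} $j=2$.
\smallskip

\noindent
The graph $G=[n]^{(2)}\setminus\cR$ has $m$ edges and is not a star, so
it has two disjoint edges. We have
$I_s([n]^{(\ge3)}\cup G)=\sum_{H\subset G}u(H)$, where $u(H)$ counts
the $\cE\in\fI$ with $\cE\cap[n]^{(2)}=H$. Now $u(H)=0$ unless $H$ is
intersecting. For a triangle $u(H)=b_3$, while for a star with three
edges $u(H)=x_3\ge b_3$. So, for each number of edges, $u$ is largest on
the star. For a star with two edges $u(H)=x_2-b_3>0$. Hence the sum for
$G$ is strictly smaller than the sum for a star with $m$ edges, as
required.

\medskip\noindent\textbf{Case 2:} $j=1$.
\smallskip

\noindent
Now $\cR$ itself has $m$ edges and is not a star. Let it have $t$
triangles and $q\ge1$ disjoint pairs. We first show that $t\le2q$. There
are $t(m-3)$ subgraphs with four edges that contain a triangle, and each
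contains a disjoint pair. In such a subgraph the triangle uses one edge
of the pair. Each edge of a disjoint pair lies in at most $(m-2)/2$
triangles. Thus $t(m-3)\le q(m-2)$, and so $t\le2q$.

For a graph $H$, write $d_H(x)$ for the degree of $x$ and $v(H)$ for the
number of non-isolated vertices. If $\cE\in\fI$ then $H=\cE\cap\cR$ is
empty, a star or a triangle, and in each case
\[
\mathbf 1_{\{H=\emptyset\}}=1-|H|+\sum_{x\in[n]}\max(d_H(x)-1,0)
-\mathbf 1_{\{H\text{ is a triangle}\}}.
\]
We sum this over $\cE\in\fI$. Let $S_x$ be the family of all $m$ pairs
containing $x$. The vertex $x$ contributes
\[
\sum_{Y\subset S_x,\ |Y|\ge2}x_{|Y|}\max(|Y\cap\cR|-1,0)
=\sum_{H\subset\cR,\ |H|\ge2}x_{|H|}\max(d_H(x)-1,0),
\]
as we see from any bijection $S_x\to\cR$ that fixes each member of
$S_x\cap\cR$. Hence
\[
I_s([n]^{(\ge2)}\setminus\cR)
=c-tb_3+\sum_{H\subset\cR,\ |H|\ge2}x_{|H|}\bigl(2|H|-v(H)\bigr),
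\]
where $c$ depends only on $n$ and $s$. The same formula holds for the
star $\cR_1$, which has no triangles and in which $v(H)=|H|+1$ always.
Subtracting, we find that we must prove the positivity of
\[
D=tb_3+\sum_{H\subset\cR,\ |H|\ge2}x_{|H|}\bigl(v(H)-|H|-1\bigr).
\]

The terms with $|H|=2$ sum to $qx_2$. Among those with $|H|=3$ only the
triangles can be negative, and they contribute $-tx_3$. If $|H|\ge4$
then $v(H)\ge4$. Deleting one edge from each disjoint pair in $H$ leaves
an intersecting graph, which has at most $v(H)-1$ edges. So
$v(H)-|H|-1\ge-q(H)$. Each disjoint pair lies in $\binom{n-3}{k-2}$
subgraphs with $k$ edges. Therefore
\[
D\ge qx_2-t(x_3-b_3)-q\sum_{k\ge4}\binom{n-3}{k-2}x_k\ge qb_2>0,
\]
by Lemma~\ref{l:x2} and the bound $t\le2q$.
\end{proof}

\section{Proof of Theorem~\ref{t:pairs}}\label{s:pairs}

Let $n$, $r$ and $s$ be as in the theorem, and note that $n\ge2r+4$. Let
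$\fI$ be the collection of intersecting subfamilies of $[n]^{(\ge r)}$
of size $s$. By Lemma~\ref{l:lift}, lifting takes members of $\fI$ to
members of $\fI$. For $\cJ\subset[n]^{(r)}$, let $W(\cJ)$ be the number
of $\cE\in\fI$ with $\cJ\subset\cE$.

If $\sigma$ is the $ij$-lift, then the \emph{$ij$-compression}
$C_{ij}\cJ$ is formed by replacing each $X\in\cJ\cap\cL$ with $\sigma X$
unless $\sigma X\in\cJ$.

\begin{lemma}\label{l:mono}
For every $\cJ\subset[n]^{(r)}$ we have $W(\cJ)\le W(C_{ij}\cJ)$.
\end{lemma}
\begin{proof}
Given $\cE\in\fI$ containing $\cJ$, form $\cE'$ by lifting
$\cT=\{X\in\cJ\cap\cL:\sigma X\notin\cE\}$. As
$\sigma\cZ\cap\cE=\emptyset$, no member of $\cJ\setminus\cT$ moves. So
$\cE'$ contains $\cJ\setminus\cT$ and $\sigma(\cJ\cap\cL)$, and hence
contains $C_{ij}\cJ$. Since $\cT=\cJ\setminus\cE'$, the map
$\cE\mapsto\cE'$ is injective by Lemma~\ref{l:lift}.
\end{proof}

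Write $W_k$ for the value of $W$ on a pair of $r$-sets with $k$ common
points. Lemma~\ref{l:mono} shows that $W_0\le W_1\le\dots\le W_{r-1}$.
Put $\Delta=W_{r-1}-W_{r-2}$.

Russell and Walters showed that for $r=2$ triples matter much less than
pairs. For larger $r$ we need more: triples must matter much less than
the \emph{difference} between two kinds of pair.

\begin{lemma}\label{l:triple}
If $\cJ\subset[n]^{(r)}$ and $|\cJ|=3$ then
$W(\cJ)\le2^{2r+5-n}\Delta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:mono} we may assume that $\cJ$ is fixed by every
$C_{ij}$ with $i<j$. Then $\cJ=\{A,B,C\}$, where $A=[r]$,
$B=[r-1]\cup\{r+1\}$, and $C$ is $[r-1]\cup\{r+2\}$ or
$[r-2]\cup\{r,r+1\}$. As $r\ge3$, we have $1\in C$. Put
\[
S=[r+2]\setminus C,\quad D=[r+3,2r+2],\quad Q=[2r+3,n-2],\quad
T=C\cup\{n-1,n\}.
\]
The set $S$ has two elements and meets both $A$ and $B$.

Among the families in $\fI$ that contain $A$ and $B$, let $\fE$ consist
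of those with a member disjoint from $T$, and let $\fF$ consist of those
with a member $Y$ such that $Y\cap[r+2]=\{1\}$. We prove in turn the
three inequalities
\[
2^{n-2r-4}\,W(\cJ)\le|\fE|\le2|\fF|\le2\Delta.
\]

For the first, let $\cE\in\fI$ contain $\cJ$ and let $Q'\subset Q$. Use
the $(U,f)$-lift with $U=S\cup Q'$, where $f$ exchanges $C$ with $D$ in
some fixed way and fixes all other points. The set $\sigma C=D\cup U$ is
disjoint from $T$, and so is not in $\cE$. Form $\cE'$ by lifting
$\{C\}$. The sets $A$ and $B$ meet $U$ and do not move, so $\cE'\in\fE$.
Every member of $\cE'$ disjoint from $C$ is new, and so contains $U$;
one such member is $D\cup U$. Hence $Q'$ is the intersection of $Q$ with
all these members. Thus $\cE'$ determines $Q'$ and then, by
Lemma~\ref{l:lift}, it determines $\cE$. As $|Q|=n-2r-4$, the first
inequality follows.

For the second, use the $(\{1\},f)$-lift in which $f$ exchanges $S$ with
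$\{n-1,n\}$ and fixes all other points. A set $X\in\cL$ is disjoint from
$T$ exactly when $\sigma X\cap[r+2]=\{1\}$. Given
$\cE\in\fE\setminus\fF$, we may therefore lift the family $\cT$ of all
its members disjoint from $T$. The sets $A$ and $B$ contain $1$ and do
not move, so the result $\cE'$ lies in $\fF$. Also
$\cT=\{X:X\cap T=\emptyset,\ \sigma X\in\cE'\}$, so this map is
injective. Hence $|\fE\setminus\fF|\le|\fF|$.

For the third, let $B'=(B\setminus\{1\})\cup\{r+2\}$, so that
$|A\cap B'|=r-2$. The proof of Lemma~\ref{l:mono}, with $i=1$ and
$j=r+2$, gives an injection $\cE\mapsto\cE'$ from the $W_{r-2}$ families
containing $\{A,B'\}$ to the $W_{r-1}$ families containing $\{A,B\}$. It
suffices to show that its image misses $\fF$, and here we argue as
in~\cite[Lemma~4]{rw}. If $Y\in\cE'$ and $Y\cap[r+2]=\{1\}$, then $\cE$
contains either $Y$ or $(Y\setminus\{1\})\cup\{r+2\}$. The former is
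disjoint from $B'$ and the latter from $A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pairs}]
Let $c=|\fI|-mW(\{[r]\})$. The Bonferroni inequalities, the monotonicity
of $W_k$ and Lemma~\ref{l:triple} give
\begin{align*}
I_s([n]^{(\ge r)}\setminus\cR)
&\le c+\binom m2W_{r-2}+e(\cR)\Delta,\\
I_s([n]^{(\ge r)}\setminus\cR^*)
&\ge c+\binom m2W_{r-2}+e(\cR^*)\Delta-\binom m3 2^{2r+5-n}\Delta.
\end{align*}
Since $\binom m3\le n^6/48$ and $2^{2r+5-n}\le32n^{-6}$, the second
count exceeds the first by at least $\Delta/3\ge0$.

It remains to show that $\Delta>0$ when $s\ge3$. Let $\cJ$ consist of
three $r$-sets with a common point. Then $\cJ\cup[n]^{(\ge n-r+1)}$ is
intersecting, so it lies in an intersecting family of size $2^{n-1}$.
That family has no member of size less than $r$. Hence $W(\cJ)>0$, and
Lemma~\ref{l:triple} gives $\Delta>0$.
\end{proof}

\section{Proof of Theorem~\ref{t:kw}}\label{s:kw}

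Put $a=n-r\ge r+2$. All pairs in $\cR_1$ are adjacent, and any $a+1>r+1$
pairwise adjacent sets form a sunflower. This proves the statement about
$\cR_1$.

Now let $|\cR|=m=\binom{a+1}2$, and note that $e(\cR_2)=(a-1)m$. We
count the configurations in $\cR$ consisting of a set $A$ and an
unordered pair of non-adjacent neighbours of $A$.

Suppose that $A\in\cR$ has $d$ neighbours in $\cR$. Each is $A-x+y$ with
$x\in A$ and $y\in A^c$, and two of them are non-adjacent exactly when
they differ in both $x$ and $y$. Fix an injection
$g\colon A\to\mathbb Z_a$, choose a bijection
$h\colon A^c\to\mathbb Z_a$ uniformly at random, and give $A-x+y$ the
colour $g(x)+h(y)$. Two adjacent neighbours never receive the same
colour, while two non-adjacent ones do so with probability $1/(a-1)$.
There are always at least $d-a$ pairs of the same colour. So there are
at least $(a-1)(d-a)$ non-adjacent pairs of neighbours of $A$.

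On the other hand, two non-adjacent $r$-sets have at most four common
neighbours. Hence
\[
(a-1)\bigl(2e(\cR)-am\bigr)\le4\left(\binom m2-e(\cR)\right).
\]
Since $2m=a(a+1)$, this rearranges to $e(\cR)\le(a-1)m$.

Suppose that equality holds. Then every non-adjacent pair in $\cR$ has
four common neighbours in $\cR$. In other words, $|B\setminus C|\le2$
for all $B,C\in\cR$, and if $|B\setminus C|=2$ then $\cR$ contains all
six $r$-sets between $B\cap C$ and $B\cup C$. As $m>a+1$, there is a
pair with $|B\setminus C|=2$. Put $K=B\cap C$, $L=B\cup C$ and
$Q=L\setminus K$.

Let $G$ be the graph of pairs $E\subset K^c$ with $K\cup E\in\cR$. It
contains $Q^{(2)}$, and any two disjoint edges of $G$ span a complete
graph. It follows first that every non-isolated vertex outside $Q$ is
joined to all four points of $Q$, and then that any two such vertices
are joined to each other. So $G$ is a complete graph together with
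isolated vertices. It remains to show that every member of $\cR$
contains $K$.

Suppose that $Y\in\cR$ omits a point $k\in K$. Any three points of $L$
including $k$ lie in a set $K\cup E$ with $E\in Q^{(2)}$, so $Y$ cannot
omit all three. Hence $Y=L\setminus\{k,l\}$ for some $l\in L$. Thus
every member of $\cR$ contains $K$ or lies in $L$. Since
$m>\binom{r+2}2$, the graph $G$ has a non-isolated vertex $x\notin L$.
Choose $y\in Q$ with $l\in K+y$. Then $K\cup\{x,y\}\in\cR$ has the three
points $k,l,x$ outside $Y$, a contradiction.\qed

\section{Proof of Theorem~\ref{t:first}}\label{s:first}

Throughout this section $n$ is large and $r=\lceil n/2\rceil-1$. All
asymptotic estimates are uniform in $p$ and in the families concerned.
Put
\begin{align*}
\Omega&=[n], &\cA_0&=[n]^{(\ge r+1)} &&\text{if $n$ is even},\\
\Omega&=[n-1], &\cA_0&=[n]^{(\ge r+1)}\cup\{A\in[n]^{(r)}:n\in A\}
&&\text{if $n$ is odd}.
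\end{align*}
Then $|\cA_0|=N_0$. In this section $a=|\Omega|-r$, so that
$r\le a\le\lfloor n/2\rfloor+1$. For $\cH\subset\Omega^{(r)}$, let
$\nabla\cH$ be the family of sets in $\Omega^{(r+1)}$ that contain a
member of $\cH$. Define
\[
w(\cH)=p^{|\cH|}(1+p)^{-|\nabla\cH|},\qquad
F(\cY)=\sum_{\cH\subset\cY}w(\cH).
\]

Suppose, for a contradiction, that there is a nested sequence of most
probably intersecting families of sizes $N_0+k$, for
$0\le k\le\binom{a+1}2$. We shall see that its early terms are forced,
and that they prevent its last term from being optimal.

\begin{lemma}\label{l:reduce}
After a permutation of $[n]$, the sequence is $\cA_0\cup\cY_k$, where
$\cY_k\subset\Omega^{(r)}$ and $|\cY_k|=k$. Moreover,
$F(\cY_k)\ge F(\cY)$ for every intersecting $\cY\subset\Omega^{(r)}$ of
size $k$.
\end{lemma}
\begin{proof}
Put $q_0=N_0-2^{n-1}$. The disjoint pairs in $\cA_0$ are the $q_0$ pairs
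$\{V,V^c\}$ with $V\in\Omega^{(r+1)}$. Every family of size $N_0$
contains at least $q_0$ complementary pairs. So the
probability~\eqref{e:prob} is at most $(1-p^2)^{q_0}$, with equality
only if there is no further disjoint pair, and $\cA_0$ attains this
bound. The first term of our sequence therefore maximises $I_2$. By
Theorem~\ref{t:rw}, together with the Erd\H{o}s--Ko--Rado theorem when
$n$ is odd, it is isomorphic to $\cA_0$.

Suppose that $\cA=\cA_0\cup\cY_k$ has the required form but that the
next set added, $X$, has $|X|<r$. Since $k=O(n^2)$ and an $r$-set is
disjoint from $O(n^2)$ others, we can choose
$Y\in\Omega^{(r)}\setminus\cY_k$ meeting every member of $\cY_k$. Take
$U\subset Y\setminus X$ of size $r-|X|$, and let $f$ exchange
$X\setminus Y$ with $Y\setminus(X\cup U)$ and fix all other points. The
$(U,f)$-lift sends $X$ to $Y$, and sends the members of $\cA\cap\cL$
into $[n]^{(\ge r+1)}\subset\cA$. By lifting $\{X\}$ in each
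intersecting subfamily that contains it, we obtain
$I_s(\cA+X)\le I_s(\cA+Y)$ for every $s$. The inequality is strict for
$s=2$. Indeed, $Y$ is disjoint from exactly $a+1$ members of $\cA$,
while $X^c$ has more than $a+1$ subsets of size at least $r+1$. This
contradicts the optimality of $\cA+X$, and proves the first assertion.

Now let $\cY\subset\Omega^{(r)}$, and condition on $\cY(p)=\cH$, where
$\cH$ is intersecting. For the random subfamily of $\cA_0\cup\cY$ to be
intersecting, it must omit $A^c$ for each $A\in\cH$, omit $V^c$ for each
$V\in\nabla\cH$, and contain none of the other pairs $\{V,V^c\}$. As
$\nabla\cH$ contains no complementary pair, these conditions are
independent, and their joint probability is
$(1-p)^{|\cH|+|\nabla\cH|}(1-p^2)^{q_0-|\nabla\cH|}$. So the
probability~\eqref{e:prob} for $\cA_0\cup\cY$ is
\[
(1-p^2)^{q_0}(1-p)^{|\cY|}
\sum_{\cH\subset\cY\text{ intersecting}}w(\cH).
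\]
The sum is at most $F(\cY)$, with equality when $\cY$ is intersecting.
The second assertion follows.
\end{proof}

Given $K\in\Omega^{(r-2)}$, we identify a family of sets in
$\Omega^{(r)}$ that all contain $K$ with a graph on the $a+2$ vertices
of $\Omega\setminus K$. Every such family is intersecting.

\begin{lemma}\label{l:start}
For some $K\in\Omega^{(r-2)}$, the family $\cY_{2a+1}$ is the graph of
all edges meeting a fixed pair of vertices.
\end{lemma}
\begin{proof}
An $r$-set in $\Omega$ lies in $a$ members of $\Omega^{(r+1)}$, and two
$r$-sets lie together in at most one. So if $|\cH|=k$ then
\begin{equation}\label{e:shadow}
|\nabla\cH|\ge ak-\binom k2.
\end{equation}
Equality holds for sunflowers. It fails for two non-adjacent sets, and
for three subsets of an $(r+1)$-set. Hence it holds for all subfamilies
of a family exactly when that family is a sunflower. By
Lemma~\ref{l:reduce}, $\cY_{a+1}$ is a sunflower. Let $J$ be its kernel
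and put $P=\Omega\setminus J$, so that $|P|=a+1$. For $T\subset P$ write
$\cS_T=\{J+x:x\in T\}$. Thus $\cY_{a+1}=\cS_P$.

Let $\cX=\cY_{2a+1}\setminus\cS_P$. For $\cH\subset\cX$, let
$\Gamma(\cH)$ be the graph of pairs $E\subset P$ with
$J\cup E\in\nabla\cH$. No member of $\cX$ contains $J$, so
$|\Gamma(\cH)|\le|\cH|$. The size of $\nabla\cH\cap\nabla\cS_T$ is the
number of edges of $\Gamma(\cH)$ that meet $T$. Expanding the
corresponding power of $1+p$, we get
\[
F(\cS_P\cup\cX)=\sum_{\cH\subset\cX}w(\cH)
\sum_{\Gamma\subset\Gamma(\cH)}p^{|\Gamma|}
\sum_{\substack{T\subset P\\ T\text{ a vertex cover of }\Gamma}}w(\cS_T).
\]
Since $w(\cS_T)$ depends only on $|T|$, the innermost sum is largest,
for given $|\Gamma|\le a$, when $\Gamma$ is a star.

Compare $\cX$ with $\cX^*=\{J-u+y+x:x\in P-y\}$, where $u\in J$ and
$y\in P$ are fixed. Each $\cH\subset\cX^*$ is a sunflower for which
$\Gamma(\cH)$ is a star with $|\cH|$ edges. So each term of the outer
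sum for $\cX$ is at most the term for a subfamily of $\cX^*$ of the same
size. By Lemma~\ref{l:reduce}, equality holds throughout. Thus $\cX$ is
a sunflower, with kernel $J'$ say. Also $\Gamma(\{A\})\ne\emptyset$,
that is $|A\cap J|=r-2$, for every $A\in\cX$.

It follows that $|J\cap J'|$ is $r-2$ or $r-3$. In the latter case each
member of $\cX$ would consist of $J'$ and one of the two points of
$J\setminus J'$, which is impossible as $|\cX|=a>2$. So we may take
$K=J\cap J'$. The graph $\cY_{2a+1}$ then consists of edges meeting the
pair $(J\cup J')\setminus K$, and there are exactly $2a+1$ such edges.
\end{proof}

Fix this $K$, and put $z=p(1+p)^{-a}$. The binomial theorem gives
$z\le1/a$ and $apz\le2/(a-1)$.

\begin{lemma}\label{l:step}
Let $G$ be a graph on $\Omega\setminus K$. If $A$ is a non-edge adjacent
to exactly $d$ edges of $G$, then
\[
F(G+A)/F(G)=1+z+(1+o(1))\,pz^2d.
\]
If $A\in\Omega^{(r)}$ does not contain $K$, then
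\[
F(G+A)/F(G)\le1+z+(3+o(1))\,pz^2.
\]
\end{lemma}
\begin{proof}
Choose a random subgraph $H\subset G$ with probability $w(H)/F(G)$, and
let $\xi=|\nabla\{A\}\cap\nabla H|$. Then $w(H+A)=z(1+p)^\xi w(H)$, so
in both cases
\[
F(G+A)/F(G)=1+z\,\EE(1+p)^\xi.
\]
In the same way, adding any edge to a graph multiplies its weight by a
factor between $z$ and $z(1+p)^a=p$. So, whatever the states of the
other edges, each edge of $G$ lies in $H$ with conditional probability
between $z/(1+z)$ and $p$.

Let $A$ be a non-edge. Then $d\le2a$, and we may assume that $d\ge1$,
since otherwise $\xi=0$. Each triple containing $A$ contains some number
$\delta\le2$ of edges of $G$, and these numbers sum to $d$. The triple
lies in $\nabla H$ with probability at least
$1-(1+z)^{-\delta}=(1-o(1))\delta z$. Since $(1+p)^\xi\ge1+p\xi$, the
lower bound follows. For the upper bound we consider two ranges of $p$.

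Suppose that $p\le a^{-2/3}$. Let $\eta\ge\xi$ be the number of edges of
$H$ adjacent to $A$. The bound on conditional probabilities gives
$\EE(1+p)^\eta\le(1+p^2)^{2a}=1+o(1)$. Hence
$F(G+A)/F(G)\le1+(1+o(1))z$. Applying this to $G-B$ and $B$, for any
edge $B\in G$, gives
\begin{equation}\label{e:edge}
\PP(B\in H)=1-F(G-B)/F(G)\le(1+o(1))z.
\end{equation}
Now $(1+p)^\eta-1\le p\eta(1+p)^{\eta-1}$. Summing over the $d$ edges
$B$ adjacent to $A$, we obtain
\[
\EE(1+p)^\xi-1\le
p\sum_B\PP(B\in H)\,\EE\bigl((1+p)^{\eta-1}\mid B\in H\bigr)
\le(1+o(1))\,pzd,
\]
because each conditional expectation is again at most $(1+p^2)^{2a}$.

Suppose instead that $p>a^{-2/3}$. A graph $H'$ with $k$ edges has
$|\nabla H'|\ge ak/3$, as a triple contains at most three edges. Using
this for $k\ge24$, and~\eqref{e:shadow} for $3\le k<24$, we have
$|\nabla H'|\ge2a+ak/4$ for all $k\ge3$. So the total weight of all
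graphs with at least three edges is at most
\[
pz^2\sum_{k\ge3}\left((a+2)^2(1+p)^{-a/4}\right)^k=o(pz^2).
\]
Therefore
\[
F(G+A)-(1+z)F(G)=\sum_{H\subset G}\bigl(w(H+A)-zw(H)\bigr)
\le pz^2d+o(pz^2),
\]
where the main term comes from the graphs $H$ with one edge. As
$F(G)\ge1$, this completes the proof of the first assertion.

Since $pzd=o(1)$, the first assertion shows that~\eqref{e:edge} holds
for every $p$. If $A$ does not contain $K$, then the only possible
member of $\nabla\{A\}\cap\nabla H$ is $A\cup K$. If this set has size
$r+1$, it contains at most three edges of $G$. So $\xi\le1$ and
$\PP(\xi=1)\le(3+o(1))z$, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:first}]
By Lemma~\ref{l:start}, in any graph containing $\cY_{2a+1}$ each
non-edge is adjacent to at least four edges. By Lemma~\ref{l:step},
adding a non-edge then gives a larger value of $F$ than adding a set
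that does not contain $K$. Lemma~\ref{l:reduce} and induction now show
that the last family $G=\cY_{\binom{a+1}2}$ is a graph on
$\Omega\setminus K$.

The complement $R$ of $G$ has $a+1$ edges and an isolated vertex. Let
$v$ be a vertex of maximum degree $D$ in $R$, and put $j=a+1-D\ge1$. We
claim that $q(R)\ge ja/5$. If $D\ge a/4+2$, then each of the $j$ edges
not containing $v$ is disjoint from at least $D-2\ge a/4$ edges
containing $v$. Otherwise every edge is disjoint from at least $a/2-2$
others, so $q(R)\ge(a+1)(a/4-1)$. The claim follows in both cases.

Let $G^*$ be the complete graph on the vertices other than $v$. Every
pair is adjacent to the same number of other pairs, so $e(G)-e(R)$
depends only on $|G|$. The complement of $G^*$ is a star, and hence
\[
e(G^*)-e(G)=\binom{a+1}2-e(R)=q(R).
\]
Each of $G$ and $G^*$ is obtained from $G\cap G^*$ by adding $j$ edges.
By Lemma~\ref{l:step}, adding an edge that creates $d$ adjacent pairs
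increases $\log F$ by $\log(1+z)+pz^2(d+o(a))$. Therefore
\[
\log F(G^*)-\log F(G)=pz^2\bigl(q(R)+o(ja)\bigr)>0,
\]
contrary to Lemma~\ref{l:reduce}.
\end{proof}

\section{Proof of Theorem~\ref{t:depend}}\label{s:depend}

Again let $r=\lceil n/2\rceil-1$. Put
\[
\cC=[n]^{(\ge r+1)}\cup[n-1]^{(r)},\qquad N=|\cC|,\qquad
M=\binom{n-1}r,
\]
and note that $N>N_0$. By Theorem~\ref{t:rw}, a family of size $N$
maximising $I_2$ is $[n]^{(\ge r)}\setminus\cR$, where $\cR$ consists of
$\binom{n-1}{r-1}$ sets of size $r$. Its number of disjoint pairs is a
constant plus $q(\cR)$. So, by the Erd\H{o}s--Ko--Rado theorem, $\cC$ is
the unique maximiser of $I_2$ up to isomorphism. By~\eqref{e:prob}, it
is the unique most probably intersecting family for all sufficiently
small $p$.

It is now enough to find one $p$ for which $\cC$ is not optimal. The
last assertion of the theorem then follows by continuity, on taking the
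least $p$ at which some family not isomorphic to $\cC$ is optimal. Let
\[
\cS=[n]^{(\ge r+1)}\cup\{A\in[n]^{(r)}:1\in A\}.
\]
We compare $\cC$ with a family $\cA$ of size $N$ such that
$\cS\subset\cA\subset[n]^{(\ge r)}$.

\subsection*{Case 1: \textnormal{$n=2t+1\ge7$}}
Here $r=t$. Taking $p$ close to $1$ in~\eqref{e:prob}, we need only show
that $I_{2^{n-1}}(\cA)>I_{2^{n-1}}(\cC)$. An intersecting family of size
$2^{n-1}$ has one set from each complementary pair, and the only larger
set disjoint from an $r$-set is its complement. So, for
$\cB\subset[n]^{(r)}$, the number
$I_{2^{n-1}}([n]^{(\ge r+1)}\cup\cB)$ is the total number of
intersecting subfamilies of $\cB$.

The disjoint pairs in $[2r]^{(r)}$ form a perfect matching, so for $\cC$
this number is $3^{M/2}$. For $\cA$ it is at least
$2^{\binom{2r}{r-1}}=2^{Mr/(r+1)}$. This is larger when $r\ge4$, since
$2^8>3^5$.

For $r=3$, take $\cA=\cS\cup\{234,235,236,237,245\}$. Each of the five
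added sets is disjoint from three of the fifteen $3$-sets containing
$1$. There are eight adjacent pairs among the added sets, and each such
pair excludes five of the fifteen. So the number for $\cA$ is at least
\[
2^{15}+5\cdot2^{12}+8\cdot2^{10}=61440>59049=3^{10}.
\]

\subsection*{Case 2: \textnormal{$n=2t$ is large}}
Here $r=t-1$. The inequalities of Harris and Janson (see~\cite{as}) show
that any family $\cB$ of non-empty sets satisfies
\[
(1-p^2)^{q(\cB)}\le\PP(\cB(p)\text{ is intersecting})
\le\exp\bigl(-p^2q(\cB)+p^3\Lambda(\cB)\bigr),
\]
where $\Lambda(\cB)$ is the number of ways to choose two disjoint pairs
in $\cB$ with a member in common.

In both $\cC$ and $\cS$, only $O(M)$ sets belong to disjoint pairs, and
each belongs to $O(r)$ of them. Hence $q(\cS)=O(rM)$ and
$\Lambda(\cC)=O(r^2M)$. Every $r$-set is disjoint from the same number
of larger sets, and $\cC$ has more $r$-sets than $\cS$. The $r$-sets of
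$\cS$ all meet, whereas each $r$-set of $\cC$ is disjoint from $r+1$
others. So $q(\cC)\ge q(\cS)+rM/2$. Finally,
$|\cA\setminus\cS|=2M/(r+2)$.

Take $p=r^{-3/2}$. Considering only the outcomes in which no member of
$\cA\setminus\cS$ is kept, we have
\[
\log\PP(\cA(p)\text{ is intersecting})\ge-p^2q(\cS)-O(Mr^{-5/2}),
\]
whereas
\[
\log\PP(\cC(p)\text{ is intersecting})
\le-p^2q(\cS)-\tfrac12Mr^{-2}+O(Mr^{-5/2}).
\]
So $\cC$ is not optimal when $r$ is large.\qed

\section{Concluding Remarks and Open Questions}

Corollary~\ref{c:iff} decides the conjecture of Katona, Katona and
Katona for every $n$ and $p$, and Theorem~\ref{t:first} locates its
first failure to within $O(n^2)$ sets. Our results for individual layers
are not complete: we have proved nothing for $r\ge3$ in the range
$n/2-3\log_2n<r<\lceil n/2\rceil-1$. Lemma~\ref{l:triple} gains a factor
of order $2^{n-2r}$, which in this range need not outweigh the number of
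triples. The method of Section~\ref{s:first} depends on an explicit
formula that we have only for the first layer below the middle.

\begin{question}
Let $2\le r<n/2$ and $0<p<1$. Is it always impossible to choose nested
most probably intersecting families of all sizes from
$|[n]^{(\ge r+1)}|$ to $|[n]^{(\ge r)}|$?
\end{question}

We have not calculated how large $n$ must be in Theorem~\ref{t:first} or
in the even case of Theorem~\ref{t:depend}. The examples in the latter
theorem lie next to the middle layer, and we do not know whether the
same phenomenon occurs far from it.

\begin{question}
Fix $r\ge3$ and let $n$ be large. Is there a size between
$|[n]^{(\ge r+1)}|$ and $|[n]^{(\ge r)}|$ for which no family maximises
every $I_s$?
\end{question}

\end{document}
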